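\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\SetAlgorithmName{MECHANISM}{Mechanism}{List of Mechanisms}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\APS}{\mathrm{APS}}

\title{A $3/2$-Approximation of the AnyPrice Share for Chores\\ via Retroactive Subsidies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic problem in fair division is to assign indivisible chores to agents with additive costs and unequal responsibilities. A standard benchmark for each agent is her anyprice share (APS). The best known guarantee, due to Feige and Huang, keeps every agent within $1.733$ times her APS. It uses picking sequences, which cannot go below $3/2$, and it has been open whether $3/2$ is attainable by any method.

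We show that it is. For any number of agents and arbitrary responsibilities, an allocation giving each agent cost at most $3/2$ times her APS exists and can be computed in polynomial time. It comes from an auction that pays agents in artificial credits for taking chores. The key is a payment rule reminiscent of the \emph{competitive subsidies} that Lin, Fikioris, Banerjee and Tardos introduced for repeated allocation: when competition thins out and the going price rises, agents who have already accepted chores are topped up to that price. Each agent then has a strategy that secures the factor $3/2$ whatever the others do. Finally, we show that without the subsidy, no strategy in this auction secures a constant factor below $2$.
\end{abstract}

\section{Introduction}

Suppose the members of a department must cover a list of duties, and that part-time members should carry less of the load than full-time ones. The duties cannot be split, the members disagree about which are the worst, and no money changes hands. We would like a procedure that
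$(i)$ respects the unequal responsibilities,
$(ii)$ bounds each member's cost by a benchmark that depends only on her own costs and responsibility, and
$(iii)$ lets her secure this bound without trusting anyone else.

In the standard model, there are $n$ agents and $m$ indivisible chores. Agent $i$ has an additive cost function and a responsibility $\alpha_i>0$, where $\sum_i\alpha_i=1$. Babaioff, Ezra and Feige~\cite{BEF} proposed the \emph{anyprice share} (APS) as her benchmark. Informally, an adversary spreads one unit of reward over the chores, and the APS is the cost she may have to bear in order to earn $\alpha_i$ of it.

Simple algorithms keep every agent within twice her APS~\cite{LLW,FH}. Feige and Huang~\cite{FH} improved this to $1.733$ using picking sequences, and to our knowledge this is still the best bound for arbitrary responsibilities. They also proved that picking sequences cannot beat $3/2$ for large $n$, even with equal responsibilities. This leaves the question of whether $3/2$ can be reached for arbitrary responsibilities, possibly by a method that uses the agents' cardinal costs.

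\subsection{Our Results}

Our main result answers this question. We give a mechanism in which every agent has a strategy that limits her cost to $3/2$ times her APS, regardless of how the others behave (Theorem~\ref{thm:main}). Hence a $3/2$-APS allocation always exists. Although the APS is hard to compute, such an allocation can be found in polynomial time (Theorem~\ref{thm:poly}).

The mechanism auctions off the chores from the most costly to the least costly. The agent who accepts the lowest payment takes the chore, and an agent retires once she has earned her responsibility in credits.

Such an auction has one serious weakness. An agent who takes a very costly chore for slightly less than her full responsibility has no room for a second costly chore, so she must sit out for a while. During that time the others can demand high prices and retire, leaving her with all the small chores. In Section~\ref{sec:lower} we show that this forces a factor of $2$.

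We remove the weakness with a payment rule loosely inspired by that of Lin, Fikioris, Banerjee and Tardos~\cite{LFBT}: in both, the credits attached to a win depend on the competition, in a way that limits what opponents can do. Their auction subsidizes a winner when few agents bid against her. Ours subsidizes \emph{earlier} winners when few agents are left to bid. Whenever the going price exceeds the price of an earlier chore, the holder of that chore receives the difference. The others therefore cannot drive up the price without also paying the agent who is sitting out.

\subsection{Related work}

Robust guarantees in artificial-currency auctions were studied for repeated allocation by Gorokh, Banerjee and Iyer~\cite{GBI}, and competitive subsidies were introduced in that setting by~\cite{LFBT}. With~\cite{LFBT} we share the principle of using competition-dependent payments to restrict an adversary. Our payment rule and analysis differ from theirs, since our problem is one-shot and deterministic and the guarantee must hold in every outcome.

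For goods with arbitrary entitlements, safe strategies in a bidding game give constant fractions of the APS for additive~\cite{BEF} and submodular~\cite{BUF} valuations. For chores, the closest algorithm to ours is the bid-and-take algorithm of Li, Li and Wu~\cite{LLW}. It also processes chores in decreasing order of cost and retires agents who have done their share, and it gives a factor of $2$. We use the reduction to identically ordered instances of Bouveret and Lema\^itre~\cite{BL}. Our asks are weight functions of the kind long used to analyze bin packing~\cite{JDUGG}.

More is known when responsibilities are equal. A $\frac{4n-1}{3n}$-APS allocation then exists, and Feige and Huang give picking sequences with ratio $8/5$, or $1.543$ by a computer-assisted analysis~\cite{FH}. For the less demanding maximin share, Huang and Segal-Halevi~\cite{HS} obtain $13/11$. Exact maximin share allocations need not exist~\cite{FST,EG}, so the optimal APS ratio is strictly larger than $1$. The weighted maximin share (see~\cite{NER}) is a different benchmark for unequal responsibilities, which depends on the responsibilities of all agents.

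\section{Preliminaries}

Let $M$ be a set of $m$ chores. Agent $i\in[n]$ has a cost $c_i(e)\ge0$ for each chore $e$, and $c_i(B)=\sum_{e\in B}c_i(e)$. An allocation is a partition of $M$ into $n$ possibly empty bundles, one per agent.

\begin{definition}[AnyPrice share~\cite{BEF}]
Let $\Delta$ be the set of nonnegative price vectors on $M$ with total $1$. Then
\[
\APS_i=\max_{p\in\Delta}\ \min\{c_i(B): B\subseteq M,\ p(B)\ge\alpha_i\}.
\]
A \emph{$\lambda$-APS allocation} gives every agent $i$ a bundle of cost at most $\lambda\cdot\APS_i$.
\end{definition}

We use the APS only through its known dual form, which says that the chores can be packed fractionally into $1/\alpha_i$ bins of size $\APS_i$.

\begin{fact}[\cite{BEF}]\label{fact:packing}
There are weights $y_B\ge0$ on the bundles with $c_i(B)\le\APS_i$ such that $\sum_By_B=1/\alpha_i$ and $\sum_{B\ni e}y_B=1$ for every chore $e$.
\end{fact}

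\begin{proof}
For every $p\in\Delta$, some such bundle has $p(B)\ge\alpha_i$. By the minimax theorem, some distribution over these bundles contains each chore with probability at least $\alpha_i$. Deleting chores at random makes each probability exactly $\alpha_i$. Now divide by $\alpha_i$.
\end{proof}

\begin{definition}[$\lambda$-robust]
A strategy of agent $i$ in a mechanism is \emph{$\lambda$-robust} if it gives her cost at most $\lambda\cdot\APS_i$ for all strategies of the other agents.
\end{definition}

If every agent has a $\lambda$-robust strategy, then playing these strategies together yields a $\lambda$-APS allocation.

The agents may rank the chores differently, so we allocate \emph{turns} $1,\dots,m$ instead of chores~\cite{BL}. Once the turns are assigned, a \emph{picking phase} goes through them in the order $m,m-1,\dots,1$, and the owner of each turn takes one remaining chore. Let $c_i[1]\ge\dots\ge c_i[m]$ be agent $i$'s costs in sorted order. Exactly $t$ chores remain at turn $t$, so the cheapest of them costs her at most $c_i[t]$. We call $c_i[t]$ her cost for turn $t$.

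\section{$3/2$-robustness}\label{sec:main}

Mechanism~\ref{mech} sells turn $t$ in round $t$. Each assigned turn $s$ has a price $p[s]$, and an agent's \emph{income} is the total current price of her turns. Prices can rise after a turn is sold, but they never fall. Events that occur at the same clock value are processed one at a time, with retirements first and otherwise in any order. Every round ends, because agent $i$ has either won the turn or retired by the time the clock passes $\alpha_i$.

\begin{algorithm}[ht]
\KwIn{Responsibilities $(\alpha_i)_{i\in[n]}$, number of chores $m$}
All agents start active, with no turns\;
\For{$t=1,2,\dots,m$}{
Each active agent submits an ask or waits (an agent $i$ with no turn must ask at most $\alpha_i$)\;
A clock $q$ rises continuously from $0$\;
\textbf{Subsidy: as the clock rises, $p[s]\gets\max\{p[s],q\}$ for every $s<t$}\;
The clock stops at the first ask of a still active agent, who wins turn $t$ at price $p[t]=q$\;
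At any moment, an agent $i$ whose income reaches $\alpha_i$ retires and takes no further part in the auction\;
If the last active agent retires, she receives all unassigned turns and the auction ends\;
}
Run the picking phase\;
\caption{Subsidized Chore Auction}\label{mech}
\end{algorithm}

We now describe the strategy of a fixed agent and drop her index. If her APS is $0$, then all her costs are $0$ and any strategy will do. Otherwise we scale her costs so that her APS is $1$. Fact~\ref{fact:packing} then gives
\begin{equation}\label{eq:basic}
c[1]\le1\qquad\text{and}\qquad\#\{t:c[t]>1/2\}\le1/\alpha .
\end{equation}

Her asks are built from two functions:
\[
w_C(c)=\min\Big\{1,\frac{c}{C-c}\Big\}\quad(0\le c\le C),
\qquad
f(c)=\begin{cases}\dfrac{c}{3/2-c}&0\le c\le\frac12,\\[8pt]\dfrac{6c+1}{8}&\frac12<c\le\frac34,\end{cases}
\]
where $w_C(C)=1$. The first is designed for an agent who has spare capacity $C$. If she asks for a $w_C(c)$ fraction of her missing income on every turn, she retires before she meets a turn that does not fit. The second plays the same role for capacity $3/2$ when no turn costs more than $3/4$.

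For a \emph{threshold} $\tau\in\{1,\frac9{10},\frac56\}$, put $C=\frac32-\tau\in\{\frac12,\frac35,\frac23\}$ and define
\[
F_\tau(c)=\begin{cases}1&c>\tau,\\ \frac45&\frac34<c\le\tau,\\ f(c)&c\le\frac34,\end{cases}
\qquad\qquad
W_\tau(c)=\begin{cases}1&c>\tau,\\ \frac45&C<c\le\tau,\\ \frac15w_C(c)&c\le C.\end{cases}
\]
Both functions are nondecreasing in $c$.

\begin{definition}[$\tau$-threshold strategy]
The agent asks $\alpha F_\tau(c[t])$ in each round $t$, unless she has already won a turn whose cost lies in $(\frac34,\tau]$. If she has, let $\alpha x$ be the current price of that turn. She then waits if $c[t]>C$, and asks $\alpha(1-x)\,w_C(c[t])$ if $c[t]\le C$. In the picking phase she always takes a cheapest remaining chore.

The threshold $\tau$ is \emph{feasible} if
\begin{equation}\label{eq:feasible}
\sum_{t=1}^mF_\tau(c[t])\le\frac1\alpha\qquad\text{and}\qquad\sum_{t=1}^mW_\tau(c[t])\le\frac1\alpha .
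\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Every agent with positive APS has a feasible threshold $\tau\in\{1,\frac9{10},\frac56\}$. For any feasible $\tau$, the $\tau$-threshold strategy is $3/2$-robust in the Subsidized Chore Auction. In particular, every instance with additive costs and arbitrary responsibilities has a $3/2$-APS allocation.
\end{theorem}

The full proof is in Appendix~\ref{app:main}. We outline it here.

\begin{proof}[Proof Sketch]
The asks are chosen so that the turns the agent wins cost at most $3/2$ in total. The only other danger is that she retires last and inherits the unassigned turns. If she does, every agent has been paid in full, so the assigned turns have total price at least $1$. We show that this happens only when the unassigned turns cost her nothing.

Suppose first that she never wins a turn with cost in $(\frac34,\tau]$. Then the clock never passes her ask, so turn $t$ has price at most $\alpha F_\tau(c[t])$. By \eqref{eq:feasible}, these bounds sum to at most $1$ over \emph{all} turns, and the claim follows.

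Suppose instead that she wins such a turn. While she waits, her asks no longer hold the clock down, but the subsidy keeps the price of her own turn at least as high as the clock. If that price ends at $\alpha x$, then each turn she skipped has price at most $\alpha x$. The sum of the resulting price bounds is affine in $x\in[\frac45,1]$. It is at most $1$ at $x=\frac45$ by \eqref{eq:feasible}, and at $x=1$ by \eqref{eq:basic}.

It remains to find a feasible threshold. By Fact~\ref{fact:packing}, it would suffice for $F_\tau$ and $W_\tau$ to sum to at most $1$ on every bundle of cost at most $1$. No single threshold achieves this. For $\tau=1$, a bundle with costs close to $(\frac12,\frac14,\frac14)$ can have $W_1>1$. For $\tau<1$, a bundle with one chore above $\tau$ and some small chores has $F_\tau>1$ and $W_\tau>1$.

However, each kind of bundle has slack where the other has excess. We divide the bundles into five classes by their largest cost and bound the excess of each class. This reduces the problem to a few linear inequalities in four variables, which show that one of the three thresholds is always feasible.
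\end{proof}

\section{Lower Bound on the Robustness without Subsidies}\label{sec:lower}

To see what the subsidy contributes, delete it from Mechanism~\ref{mech}, so that the price of a turn never changes after it is sold. Agents may still wait. If all active agents wait, the turn is given to any one of them.

\begin{theorem}\label{thm:lower}
For every $n\ge3$, there is a cost function for which an agent with responsibility $1/n$ has no $\lambda$-robust strategy with $\lambda<2-4/n$ in the auction without subsidies.
\end{theorem}

The agent has $n$ large chores and many small ones. Her opponents undercut her on the large turns until she takes one for less than her full responsibility. They then demand full payment for the other large turns and retire before she can. Under Mechanism~\ref{mech}, the first such demand would retire her as well. The proof is in Appendix~\ref{app:lower}.

\section{Computing the Allocation in Polynomial Time}\label{sec:poly}

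The threshold strategy refers to the APS, which is NP-hard to compute because it encodes a packing problem. The strategy only needs a scale at which \eqref{eq:basic} and \eqref{eq:feasible} hold, and such a scale is easy to find.

\begin{theorem}\label{thm:poly}
For integer costs and rational responsibilities, a $3/2$-APS allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
If some agent has only zero costs, give her all the chores. Otherwise, call $z>0$ \emph{admissible} for agent $i$ if, after her costs are divided by $z$, condition \eqref{eq:basic} holds and some threshold is feasible. This can be checked in polynomial time.

Lemmas~\ref{lem:load} and~\ref{lem:last} use only admissibility. Hence a threshold strategy with an admissible scale $z$ and a feasible threshold guarantees cost at most $\frac32z$. By Fact~\ref{fact:packing} and Lemma~\ref{lem:feasible}, every $z\ge\APS_i$ is admissible.

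Declare $0$ inadmissible, and run a binary search on $\{0,1,\dots,c_i(M)\}$ that keeps an inadmissible lower end and an admissible upper end. It returns an admissible $z$ such that $z-1$ is inadmissible. So $z-1<\APS_i$, and since $\APS_i$ is an integer, $z\le\APS_i$.

Finally, simulate the mechanism with these strategies. Each round ends at an ask or at a responsibility. Each ask is an affine function of at most one earlier price, with coefficients of polynomial length. All numbers therefore have polynomial length.
\end{proof}

\begin{remark}
We do not determine the best possible APS ratio, which lies in $(1,3/2]$. Nor do we show that $3/2$ is the best robustness factor of Mechanism~\ref{mech}. The lower bound of~\cite{FH} does not apply to it, because its picking order depends on the agents' cardinal costs. Our strategy only ever waits after winning its first turn, and waiting after later turns as well may give a smaller factor.
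\end{remark}

\appendix

\section{Deferred Proofs from Section~\ref{sec:main}}\label{app:main}

Fix an agent with responsibility $\alpha$ whose scaled costs satisfy \eqref{eq:basic}. In the first two lemmas she follows the $\tau$-threshold strategy, $C=\frac32-\tau$, and the other agents behave arbitrarily.

We start with an observation. Suppose she wins a turn with cost in $(\frac34,\tau]$. This is her first turn. Indeed, every earlier turn costs more than $\frac34$, so winning one would either have retired her or have been such a turn already. Write $\alpha x$ for the price of this turn. Then $x=\frac45$ when she wins it, and $x$ can rise during the rounds in which she waits. If $x$ reaches $1$, she retires. Once the costs drop to $C$ or below, her asks are at most $\alpha(1-x)\le\alpha x$, so $x$ no longer changes while she is active.

The first lemma shows that she never wins more than she can carry.

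\begin{lemma}\label{lem:load}
The turns that the agent wins with an ask have total cost at most $3/2$.
\end{lemma}

\begin{proof}
Let $a$ be the cost of the first turn she wins. Every turn she wins has a price at least her ask for it.

\emph{Case 1: $a>\tau$.} She is paid $\alpha$ and retires with cost $a\le1$.

\emph{Case 2: $\frac34<a\le\tau$.} It suffices to show that her later turns cost at most $C$ in total. Suppose she wins a later turn of cost $c\le C$, and let $c_1,\dots,c_k\ge c$ be the costs of the later turns she already holds. If $k=0$, there is nothing to prove. Otherwise, since she is still active,
\[
x+(1-x)\sum_jw_C(c_j)<1,
\]
and so $\sum_jw_C(c_j)<1$. Hence each $c_j<C/2$, and $w_C(c_j)=c_j/(C-c_j)\ge c_j/(C-c)$. It follows that $\sum_jc_j+c<C$.

\emph{Case 3: $a\le\frac34$.} She now asks $\alpha f(c[t])$ in every later round, and any two of her turns cost at most $\frac32$ together. Suppose she wins a turn of cost $c$ while holding at least two turns. Since she is active, the values of $f$ on the turns she holds sum to less than $1$. As $f>\frac12$ on $(\frac12,\frac34]$, only her first turn can cost more than $\frac12$. In particular, $c\le\frac12$.

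Put $u=\frac32-c$, and let $s$ be the total cost of those turns she holds that cost at most $\frac12$. Each such turn has a cost $c'\ge c$, so $f(c')\ge c'/u$. Also $s\ge c=\frac32-u$.

If $a\le\frac12$, then $s/u<1$, which gives $s+c<\frac32$ as required.

If $a>\frac12$, then $f(a)+s/u<1$, and we must show that $a+s\le u$. If not, then
\[
\frac su\ \ge\ \max\Big\{1-\frac au,\ \frac{3}{2u}-1\Big\}\ \ge\ 1-\frac{4a}{3+2a}.
\]
The second inequality holds because the first term increases in $u$, the second decreases, and they are equal at $u=(3+2a)/4$. Moreover, $(6a+1)(3+2a)-32a=3(2a-1)^2\ge0$, so $f(a)\ge\frac{4a}{3+2a}$. Thus $f(a)+s/u\ge1$, a contradiction.
\end{proof}

The next lemma is where the subsidy is used.

\begin{lemma}\label{lem:last}
Suppose $\tau$ is feasible. If the agent is the last to retire, then every turn that is unassigned at that moment costs her $0$.
\end{lemma}

\begin{proof}
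Consider the moment she retires, and let $q_t$ be the highest clock value reached in round $t$ up to that moment. Every assigned turn $s$ has price $p[s]=\max_{t\ge s}q_t$, where $t$ ranges over the rounds that have started. All agents have retired, so the assigned turns have total price at least $\sum_j\alpha_j=1$.

Suppose $A\ge0$ is a nondecreasing function such that
\begin{equation}\label{eq:allowance}
q_t\le\alpha A(c[t])\ \text{ for every round $t$ that has started},\qquad\sum_{t=1}^mA(c[t])\le\frac1\alpha .
\end{equation}
Costs are nonincreasing in $t$, so $p[s]\le\alpha A(c[s])$ for every assigned turn $s$. Therefore
\[
1\le\alpha\sum_{s\text{ assigned}}A(c[s])\le1-\alpha\sum_{s\text{ unassigned}}A(c[s]),
\]
and $A(c[s])=0$ for every unassigned turn $s$. We now exhibit such a function.

Suppose she has not won a turn with cost in $(\frac34,\tau]$. Then she asked $\alpha F_\tau(c[t])$ in every round, and the clock never passes the ask of an active agent. So $A=F_\tau$ satisfies \eqref{eq:allowance}. Since $F_\tau$ vanishes only at $0$, we are done.

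Otherwise, let $\alpha x$ be the price of that turn when she retires, so that $x\in[\frac45,1]$. Take
\[
A(c)=\begin{cases}1&c>\tau,\\ x&C<c\le\tau,\\ (1-x)\,w_C(c)&c\le C.\end{cases}
\]
This function is nondecreasing, since $1-x\le x$. We check the first part of \eqref{eq:allowance} for each kind of round.
\begin{itemize}
\item Up to and including the round in which she won the turn, she asked $\alpha$ on costs above $\tau$, and $\frac45\alpha\le\alpha x$ on costs in $(\frac34,\tau]\subseteq(C,\tau]$.
\item In a round in which she waited, the cost lies in $(C,\tau]$. The subsidy kept the price of her turn at least as high as the clock, so $q_t\le\alpha x$.
\item In every later round she asked exactly $\alpha A(c[t])$.
\end{itemize}
The sum $\sum_tA(c[t])$ is affine in $x$. At $x=\frac45$ it equals $\sum_tW_\tau(c[t])\le1/\alpha$. At $x=1$ it counts the turns of cost above $C\ge\frac12$, so it is at most $1/\alpha$ by \eqref{eq:basic}. This proves \eqref{eq:allowance}.

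If $x<1$, then $A$ vanishes only at $0$, and we are done. If $x=1$, then she retired in a round in which she was waiting. Retirements are processed first, so the turn of that round is unassigned. But $A$ equals $1$ on that turn, a contradiction.
\end{proof}

We turn to the existence of a feasible threshold. For a function $\phi$ and a bundle $B$, write $\phi(B)$ for the sum of $\phi$ over the costs of the chores in $B$. The following lemma reduces such sums to two extreme cases.

\begin{lemma}\label{lem:convex}
Let $r\in[\frac14,\frac12)$. Let $\phi:[0,r]\to\mathbb R$ be nondecreasing, with $\phi(0)=0$, and convex on each of $[0,\frac14]$ and $[\frac14,r]$. If $R$ has cost at most $r$, then
\[
\phi(R)\le\max\big\{\phi(r),\ \phi(\tfrac14)+\phi(r-\tfrac14)\big\}.
\]
\end{lemma}

\begin{proof}
By adding one more cost, we may assume that the costs sum to $r$. If two of them lie in $(0,\frac14)$, move them apart with their sum fixed until one reaches $0$ or $\frac14$. By convexity, this does not decrease $\phi(R)$. After repeating this, at most one cost lies in $(0,\frac14)$, and exactly one cost $c$ is at least $\frac14$. The sum is then $\phi(c)+\phi(r-c)$. This is convex in $c\in[\frac14,r]$, so it is largest at an endpoint.
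\end{proof}

For a bundle $B$ of cost at most $1$, define
\[
e_\tau(B)=5\big(W_\tau(B)-1\big)\qquad\text{and}\qquad\varepsilon=\varepsilon(B)=\max\{e_1(B),0\}.
\]

\begin{lemma}\label{lem:table}
Let $B$ have cost at most $1$, and let $a$ be its largest cost, with $a=0$ if $B$ is empty. Then $F_1(B)\le1$, and the following table gives upper bounds on the five quantities in its header.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccccc}
\toprule
Class & Range of $a$ & $F_{9/10}(B)-1$ & $F_{5/6}(B)-1$ & $e_1(B)$ & $e_{9/10}(B)$ & $e_{5/6}(B)$\\
\midrule
1 & $(9/10,\,1]$ & $1/14$ & $1/14$ & $-3/4$ & $1/5$ & $1/5$\\
2 & $(5/6,\,9/10]$ & $0$ & $1/8$ & $-1/2$ & $-1/2$ & $1/3$\\
3 & $(3/5,\,5/6]$ & $-\varepsilon/4$ & $-\varepsilon/4$ & $\varepsilon$ & $\varepsilon$ & $-2\varepsilon/3$\\
4 & $(1/2,\,3/5]$ & $-\varepsilon/10$ & $-\varepsilon/10$ & $\varepsilon$ & $-\varepsilon$ & $-2\varepsilon/3$\\
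5 & $[0,\,1/2]$ & $0$ & $0$ & $0$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $R$ be $B$ without one chore of cost $a$, so that $R$ costs at most $r=1-a$. We use four elementary facts.
\begin{itemize}
\item $f(c)\le c$.
\item $w_C(c)\le2c/C$.
\item $w_C(c)$ is nonincreasing in $C$.
\item $f$ is convex on $[0,\frac12]$ and $w_C$ is convex on $[0,C/2]$. Both vanish at $0$, so they are superadditive on these intervals.
\end{itemize}

If $a\le\frac34$, then $F_1(B)=f(B)\le1$. Otherwise $F_1(B)\le\frac45+f(\frac14)=1$. Directly from the definitions,
\[
F_\tau(B)=\begin{cases}1+f(R)&a>\tau,\\ F_1(B)&a\le\tau,\end{cases}
\qquad\qquad
e_\tau(B)=\begin{cases}w_C(R)&a>\tau,\\ w_C(R)-1&C<a\le\tau,\\ w_C(B)-5&a\le C.\end{cases}
\]
In particular, if $a\le C$, then $e_\tau(B)\le2/C-5$. That is,
\begin{equation}\label{eq:fits}
e_1(B)\le-1\ \text{ if }a\le\tfrac12,\qquad
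e_{9/10}(B)\le-\tfrac53\ \text{ if }a\le\tfrac35,\qquad
e_{5/6}(B)\le-2\ \text{ if }a\le\tfrac23 .
\end{equation}
This settles class 5. Also, if $a>\frac12$, then $e_1(B)=w_{1/2}(R)-1\le4r-1$. Hence $\varepsilon\le1$ always, and $\varepsilon=0$ when $a\ge\frac34$.

\emph{Class 1.} Here $r<\frac1{10}$. So $f(R)\le\frac1{14}$, $w_{1/2}(R)\le\frac14$, and $w_{2/3}(R)\le w_{3/5}(R)\le\frac15$.

\emph{Class 2.} Here $r<\frac16$. So $f(R)\le\frac18$, $w_{3/5}(R)\le w_{1/2}(R)\le\frac12$, and $w_{2/3}(R)\le\frac13$.

\emph{Class 4.} The last two entries follow from \eqref{eq:fits} and $\varepsilon\le1$, and $e_1(B)\le\varepsilon$ holds by definition. For the first two entries, since $F_1(B)\le1$, it suffices to show that $e_1(B)\le10\,(1-F_1(B))$. This is equivalent to
\[
\chi(R)+10f(a)\le11,\qquad\text{where }\chi=w_{1/2}+10f .
\]
The function $\chi$ is convex on each of $[0,\frac14]$ and $[\frac14,\frac12]$. It takes the values $0,3,6$ at $0,\frac14,\frac12$, so $\chi(c)\le12c$ on $[0,\frac12]$. Therefore
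\[
\chi(R)+10f(a)\le12(1-a)+\frac{30a+5}4=11-\frac92\Big(a-\frac12\Big)\le11 .
\]

\emph{Class 3.} We have $e_{9/10}(B)=w_{3/5}(R)-1\le e_1(B)\le\varepsilon$.

For the first two entries, we may assume that $a<\frac34$, since otherwise $\varepsilon=0$. Then $r\in[\frac14,\frac25]$, and it suffices to show that $e_1(B)\le4\,(1-F_1(B))$. Since $4f(a)=\frac72-3r$, this is equivalent to
\[
\phi(R)\le\tfrac32+3r,\qquad\text{where }\phi=w_{1/2}+4f .
\]
By Lemma~\ref{lem:convex}, $\phi(R)$ is at most the larger of $\phi(r)$ and $\phi(\frac14)+\phi(r-\frac14)$. Both are convex in $r\in[\frac14,\frac25]$, so it is enough to check the endpoints. At $r=\frac14$, both equal $\frac95\le\frac94$. At $r=\frac25$, they are
\[
1+\tfrac{16}{11}<2.46\qquad\text{and}\qquad\tfrac95+\tfrac37+\tfrac49<2.68,
\]
while $\frac32+3r=2.7$.

It remains to bound $e_{5/6}(B)$. If $a\le\frac23$, use \eqref{eq:fits} and $\varepsilon\le1$. Otherwise $R$ costs at most $\frac13$, so $e_{5/6}(B)=w_{2/3}(R)-1\le0$. Apply Lemma~\ref{lem:convex} to $\psi=w_{2/3}+\frac23w_{1/2}$ with the cost bound $\frac13$. We have
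\[
\psi(\tfrac13)=\tfrac53\qquad\text{and}\qquad\psi(\tfrac14)+\psi(\tfrac1{12})=\tfrac35+\tfrac23+\tfrac17+\tfrac2{15}<\tfrac53 .
\]
So $\psi(R)\le\frac53$, which says that $e_{5/6}(B)\le-\frac23e_1(B)$. Together with $e_{5/6}(B)\le0$, this gives $e_{5/6}(B)\le-\frac23\varepsilon$.
\end{proof}

We can now combine the classes.

\begin{lemma}\label{lem:feasible}
Suppose there are weights $y_B\ge0$ on the bundles of cost at most $1$, with $\sum_By_B=1/\alpha$ and $\sum_{B\ni e}y_B=1$ for every chore $e$. Then \eqref{eq:basic} holds, and some $\tau\in\{1,\frac9{10},\frac56\}$ is feasible.
\end{lemma}

\begin{proof}
Every chore lies in a bundle of cost at most $1$, and such a bundle contains at most one chore of cost above $\frac12$. This gives \eqref{eq:basic}.

For any function $\phi$,
\[
\sum_{t=1}^m\phi(c[t])-\frac1\alpha=\sum_By_B\big(\phi(B)-1\big).
\]
Let $Y_1$ and $Y_2$ be the total weights of the bundles in classes 1 and 2. Let $E_3$ and $E_4$ be the sums of $y_B\,\varepsilon(B)$ over classes 3 and 4. Summing the bounds of Lemma~\ref{lem:table} gives three sufficient conditions:
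\begin{align}
\tau=1\text{ is feasible if }\quad&E_3+E_4\le\tfrac34Y_1+\tfrac12Y_2;\label{eq:c1}\\
\tau=\tfrac56\text{ is feasible if }\quad&\tfrac1{14}Y_1+\tfrac18Y_2\le\tfrac14E_3+\tfrac1{10}E_4\ \text{ and }\ \tfrac15Y_1+\tfrac13Y_2\le\tfrac23(E_3+E_4);\label{eq:c2}\\
\tau=\tfrac9{10}\text{ is feasible if }\quad&\tfrac1{14}Y_1\le\tfrac14E_3+\tfrac1{10}E_4\ \text{ and }\ \tfrac15Y_1+E_3\le\tfrac12Y_2+E_4.\label{eq:c3}
\end{align}
Suppose the condition in \eqref{eq:c1} fails, so that
\begin{equation}\label{eq:fail1}
E_3+E_4>\tfrac34Y_1+\tfrac12Y_2 .
\end{equation}
Multiplying by $\frac23$ gives the second condition in \eqref{eq:c2}. Multiplying by $\frac1{10}$ gives the first condition in \eqref{eq:c3}, because $\frac3{40}>\frac1{14}$.

If the first condition in \eqref{eq:c2} also holds, then $\tau=\frac56$ is feasible. If it does not, then
\begin{equation}\label{eq:fail2}
E_3+\tfrac25E_4<\tfrac27Y_1+\tfrac12Y_2 .
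\end{equation}
Subtracting \eqref{eq:fail2} from \eqref{eq:fail1} gives $\frac35E_4>\frac{13}{28}Y_1$, so $E_4>\frac{65}{84}Y_1\ge\frac{17}{35}Y_1$. Using \eqref{eq:fail2} again,
\[
\tfrac15Y_1+E_3<\tfrac{17}{35}Y_1+\tfrac12Y_2\le E_4+\tfrac12Y_2 .
\]
This is the second condition in \eqref{eq:c3}, so $\tau=\frac9{10}$ is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the agent's costs so that her APS is $1$. By Fact~\ref{fact:packing} and Lemma~\ref{lem:feasible}, a feasible threshold exists. Suppose she plays the threshold strategy for any feasible $\tau$. The turns she wins cost at most $\frac32$ by Lemma~\ref{lem:load}, and any turns she inherits cost $0$ by Lemma~\ref{lem:last}. In the picking phase, she takes a chore of cost at most $c[t]$ at each of her turns $t$. Her total cost is therefore at most $\frac32$, whatever the others do.

The mechanism assigns every chore. So if every agent with positive APS plays such a strategy, the result is a $3/2$-APS allocation.
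\end{proof}

\section{Deferred Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let all responsibilities be $1/n$. We measure prices in units of $1/n$, so that every agent retires at income $1$. Agent 1 has $n$ \emph{large} chores of cost $1-2/n$ and $n^2$ \emph{small} chores of cost $2/n^2$. These split into $n$ bundles of cost $1$, and under any prices one of the bundles carries at least a $1/n$ fraction of the total. Hence $\APS_1\le1$. Call the first $n$ turns large and the others small.

In the picking phase, the opponents always take a chore that is cheapest for agent 1. They then take a small chore at each of their small turns, so agent 1 receives at least as many large chores as she has large turns. Her cost is therefore at least the total cost of her turns.

In the auction, let $\delta_t=(2n^2)^{t-n}$ for $1\le t<n$. The opponents play as follows.
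\begin{itemize}
\item An opponent with no turn asks $1$. The exception is that in a round $t<n$ in which agent 1 still has no turn, one such opponent asks $1-\delta_t$.
\item An active opponent who holds a turn waits as long as some opponent holds none. After that, she asks exactly her missing income.
\end{itemize}

If agent 1 wins two large turns, her cost is at least $2-4/n$. So assume she wins at most one, and consider the state after round $n$.

Suppose she won turn $k+1\le n-1$. Then she is missing income at least $\delta_{k+1}$. The first $k$ turns went to $k$ opponents, who are each missing at most $\delta_k$. Each of the other opponents won one of the remaining large turns at price $1$ and retired.

Suppose instead that she won none of the first $n-1$ turns. Then every opponent holds a turn and is missing at most $\delta_{n-1}=1/(2n^2)$. Turn $n$ sold for at most $\delta_1$, so agent 1 is missing at least $1-\delta_1>\frac12$.

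In both cases agent 1 is active, and her missing income is more than $n^2$ times that of any active opponent. Now consider the $n^2$ small turns. While some opponent is active, each of these turns either retires an opponent or goes to agent 1 at a price no higher than an opponent's missing income. So agent 1 cannot retire while an opponent is active. Once she is the only active agent, she receives all the remaining turns.

The opponents therefore take at most $n-1$ small turns, and the cost of agent 1 is at least
\[
(n^2-n+1)\cdot\frac2{n^2}>2-\frac2n .
\]
In every case her cost is at least $(2-4/n)\cdot\APS_1$.
\end{proof}

\end{document}
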